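\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Stable reconstruction of scalar potentials\\ in two-field cosmological models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A given cosmological evolution is reproduced by infinitely many potentials of one standard and one phantom scalar field. We show that this freedom suffices to make the evolution an attractor. One explicit formula for the potential works for every expansion history obeying simple bounds on the equation of state, with or without dust, and with any number of phantom divide crossings. Without dust our condition is also necessary, and the linear rate of attraction is optimal up to a logarithm, among all reconstructions in which $\phi+\xi$ or $\phi-\xi$ has nonzero velocity. If the expansion eventually accelerates uniformly, we prove future stability for the full nonlinear Einstein equations with no symmetry assumed. This includes evolutions ending in a Big Rip.
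\end{abstract}

\hfill Keywords: phantom dark energy, scalar fields, nonlinear stability

\section{Introduction}

Observations of the accelerated expansion \cite{cosmic} leave room for a dark energy whose equation of state parameter $w_{\rm DE}$ falls below $-1$ \cite{phantom}. The possibility that it crosses this value is again under active study \cite{recent}. The simplest field theory with such a crossing contains a standard scalar $\phi$ and a phantom scalar $\xi$ \cite{quintom}.

With one field the evolution fixes the potential \cite{Star}, and hence its stability. Andrianov, Cannata, Kamenshchik and Regoli \cite{ACKR} showed that two fields admit infinitely many potentials for the same evolution. They constructed large families of them and studied two numerically, for a universe running from a Big Bang to a Big Rip. The input trajectory was found to be stable in one model and unstable in the other. This raises the question of whether the freedom can always be used to make the prescribed evolution an attractor.

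Several partial answers are known. Aref'eva, Bulatov and Vernov \cite{ABV} used the superpotential method \cite{Vernov} to build solutions which tend to a fixed point and are stable under homogeneous perturbations. Ito, Nojiri and Odintsov \cite{INO}, following \cite{NO}, treated a general evolution without matter. They showed that a free function can be adjusted to make three eigenvalues of the homogeneous linearization negative at the crossing. Their variables do not include the relative displacement of the two fields, which also changes the Hubble parameter. Saitou and Nojiri \cite{SN} added matter and higher kinetic terms. Their three examples are stable near the crossing and become unstable later, and they point out the difficulty of extracting the free function from the stability conditions.

Nonlinear future stability without symmetry is known for a standard field near a positive minimum of its potential, for exponential potentials \cite{Ringstrom,Bernhardt}, for some further classes of potentials \cite{AMV}, and for dust with a cosmological constant \cite{HS}. None of these backgrounds crosses the phantom divide.

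Our construction uses the null combinations
\begin{equation}
u=\frac{\phi+\xi}{\sqrt2},\qquad v=\frac{\phi-\xi}{\sqrt2}.
\end{equation}
In the units of \cite{ACKR}, a flat Friedmann universe with Hubble parameter $h=\dot a/a$ and dust density $\rho$ satisfies
\begin{equation}
h^2=\dot u\dot v+V+\rho,\qquad \dot h=-3\dot u\dot v-\tfrac32\rho .
\label{Fried}
\end{equation}
A crossing only requires $\dot v$ to change sign, so $u$ can serve as a clock at all times. (The use of a field as a clock in reconstruction is familiar from \cite{NO}.) Two free functions then control the linear perturbations: the rate of the clock and the second derivative $V_{vv}$. The first distributes the Hubble friction between the modes, and the second can make the system block triangular.

In section 2 we find all potentials compatible with such a clock and select the potential (\ref{potential}). In section 3 we prove that it makes the evolution an attractor, first among Friedmann universes (Theorem \ref{hom}) and then among all nearby solutions of the Einstein equations (Theorem \ref{main}). The equation of state need not converge, vary slowly or be periodic. As far as we know, Theorem \ref{main} is the first stability result without symmetry for a freely prescribed evolution with phantom crossings in these models.

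\section{The system of equations in null variables}

We use the signature $(-,+,+,+)$ and denote the four-velocity of the dust by $\mathcal X$. The field equations are
\begin{gather}
{\rm Ric}=3\left[du\otimes dv+dv\otimes du+Vg+\rho\left(\mathcal X\otimes\mathcal X+\tfrac12 g\right)\right],\label{Einstein}\\
\Box u=V_v,\qquad \Box v=V_u,\qquad \nabla_{\mathcal X}\mathcal X=0,\qquad {\rm div}(\rho\mathcal X)=0 .\label{matter}
\end{gather}

The input is a smooth function $h(n)>0$ of $n=\ln a$ on an open interval $I$, and a dust density $\bar\rho=\rho_0e^{-3n}$ with $\rho_0\ge0$. From now on $h$ and $a$ denote these prescribed functions, and a prime denotes $\partial/\partial n$. The total equation of state parameter is $w=-1-2h'/(3h)$. We put
\begin{equation}
\gamma=\frac{1-w}{2},\qquad \Omega=\frac{\bar\rho}{h^2},\qquad k=1-\gamma-\frac\Omega2 ,
\end{equation}
so that $h'/h=3(\gamma-1)$ and $\Omega'=3w\Omega$. Equations (\ref{Fried}) become
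\begin{equation}
u'v'=k,\qquad V=h^2\left(\gamma-\tfrac12\Omega\right).
\label{onshell}
\end{equation}
Since $2k=(1-\Omega)(1+w_{\rm DE})$, the crossings occur at sign changes of $k$.

\subsection{The potentials which reproduce a given evolution}

A trajectory $(\bar u(n),\bar v(n))$ with $\bar u'>0$ is specified, up to a translation, by a smooth function $\beta(n)>0$:
\begin{equation}
\bar u'=\beta,\qquad \bar v'=k/\beta,\qquad b:=\beta'/\beta .
\label{traj}
\end{equation}
On the strip $\bar u(I)\times\mathbb R$ of the field plane we introduce coordinates $(n,z)$ and write the potential as
\begin{equation}
n=\bar u^{-1}(u),\qquad z=\beta(n)\,\bigl(v-\bar v(n)\bigr),\qquad V=h(n)^2f(n,z).
\label{coords}
\end{equation}

\begin{proposition}\label{class}
A smooth potential on this strip reproduces the given evolution along (\ref{traj}) if and only if
\begin{equation}
f=\gamma-\tfrac12\Omega-(3\gamma+b)z+\tfrac12\mu(n,z)z^2
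\label{general}
\end{equation}
with a smooth function $\mu$.
\end{proposition}

\begin{proof}
Equation (\ref{onshell}) fixes $f(n,0)$. On the trajectory $\ddot u+3h\dot u=\beta h^2(3\gamma+b)$ and $V_v=\beta h^2f_z$, so the equation for $u$ fixes $f_z(n,0)$. Equations (\ref{Fried}) and dust conservation give
\[
\dot v\,(\ddot u+3h\dot u+V_v)+\dot u\,(\ddot v+3h\dot v+V_u)=0 .
\]
As $\dot u\neq0$, the equation for $v$ follows. Taylor's formula completes the proof.
\end{proof}

The symmetries $u\leftrightarrow v$ and $(u,v)\to(-u,-v)$ extend this description to every trajectory on which one of $\dot u,\dot v$ never vanishes. If $k$ has just one zero and it is simple, all trajectories have this property. The classification is therefore complete for the evolution studied in \cite{ACKR}.

\subsection{Choice of the potential}

Consider another flat Friedmann solution with the potential (\ref{general}), and use $n=\bar u^{-1}(u)$ as its time. Write its Hubble parameter as $hH$, its clock rate as $\dot n=hP$ and its dust density as $\bar\rho(1+D)$. Put $\omega=\sqrt\Omega$ and $\zeta=\omega D$. Since $\beta v'=z'-bz+k$, the two Friedmann equations, the equation for $u$ and dust conservation give
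\begin{equation}
\begin{aligned}
H'&=3(1-\gamma)H+\frac{3}{P}\left[f+\tfrac12\omega(\omega+\zeta)-H^2\right],\\
z'&=bz-k+\frac{1}{P^2}\left[H^2-f-\omega(\omega+\zeta)\right],\\
P'&=(3-3\gamma-b)P-3H-\frac{f_z}{P},\\
\zeta'&=\tfrac32w\zeta+3(\omega+\zeta)\left(1-\frac HP\right).
\end{aligned}
\label{system}
\end{equation}
The input evolution is the stationary point $H=P=1$, $z=\zeta=0$. In the variables
\begin{equation}
Z=(r,y,z,\zeta),\qquad r=H-1+\tfrac32z,\qquad y=P-1,
\end{equation}
the linearization is
\begin{equation}
\begin{aligned}
r'&=-3\gamma r+\tfrac32\Omega y,\\
y'&=(3-6\gamma-2b)y-3r+\left(\tfrac92-\mu(n,0)\right)z,\\
z'&=(3\gamma-3+2b)z-\omega\zeta+2r-2ky,\\
\zeta'&=\tfrac32w\zeta+\tfrac92\omega z+3\omega(y-r).
\end{aligned}
\label{linear}
\end{equation}
In a model without dust the dust variables are omitted, here and below.

The choice $\mu=9/2$ makes the first two equations independent of the last two. The diagonal coefficients of $y$ and $z$ add up to $-3\gamma$, and both equal $-3\gamma/2$ if $b=3/2-9\gamma/4$. Integrating this condition, we arrive at
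\begin{equation}
\boxed{\;\beta={\rm const}\cdot(ah)^{-3/4},\qquad
V=h^2\left[\gamma-\frac\Omega2-\frac34(\gamma+2)z+\frac94z^2\right].\;}
\label{potential}
\end{equation}
The only integrations needed are the two in (\ref{traj}). Without dust, (\ref{potential}) has the superpotential form \cite{Vernov} $V=\mathcal W^2-\frac49\mathcal W_u\mathcal W_v$, with $\mathcal W=h(1-\frac32z)$.

\subsection{An application, the evolution ``Bang to Rip''}\label{BtR}

The evolution of \cite{ACKR} has no dust and
\begin{equation}
h=\frac{t_R}{3t(t_R-t)},\qquad a^3=\frac{t}{t_R-t},\qquad w=1-\frac{4t}{t_R}.
\label{bang}
\end{equation}
Take $\bar u=\sqrt{t/t_R}$. Then $\gamma=2u^2$, $\beta=\frac32u(1-u^2)$ and $b=d\beta/du=3/2-9\gamma/4$, as required. The equation $d\bar v/du=k/\beta^2$ gives
\[
\bar v=\frac29\left[{\rm arctanh}\,u-\frac{2-u^2}{u(1-u^2)}\right].
\]
The potential is elementary:
\begin{equation}
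\begin{aligned}
V&=\frac{8u^2-6(1+u^2)z+9z^2}{36\,t_R^2\,u^4(1-u^2)^2},\qquad 0<u<1,\\
z&=\tfrac32u(1-u^2)v+\tfrac13\left[2-u^2-u(1-u^2)\,{\rm arctanh}\,u\right].
\end{aligned}
\label{example}
\end{equation}
On the set $|z|\le1/4$ we have $v\to-\infty$ both as $u\to0$ and as $u\to1$, so this set is closed in the plane. Multiplying $V$ by a cutoff function of $z$ therefore gives a smooth potential on the whole $(\phi,\xi)$ plane, with the same dynamics at small $z$.

\section{Analysis of the reconstructed models}

We fix constants $M\ge1$ and $0<\delta\le1$ and make two assumptions on $I$.
\begin{itemize}
\item[(A)] $|w|+|w'|+\Omega\le M$.
\item[(B)] If there is no dust, the function $m=ha^3$ satisfies $m(n_2)/m(n_1)\ge M^{-1}e^{\delta(n_2-n_1)}$ for $n_2\ge n_1$. If dust is present, $w\le0$ and $\Omega-w\ge\delta$.
\end{itemize}
Without dust, (B) holds whenever $w\le1-\delta$. With dust, it holds whenever the dark energy density is positive and $w_{\rm DE}\le-\delta$. An arbitrarily long matter era is thus allowed.

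We denote the initial moment by $n_0\in I$ and put $\tau=n-n_0$. The letters $C,c$ stand for positive constants which depend only on $M$ and $\delta$.

\subsection{Friedmann perturbations}

\begin{theorem}\label{hom}
Assume (A) and (B), and take the potential (\ref{potential}). There are $\eta_0,\sigma,C>0$, depending only on $M$ and $\delta$, such that every solution of (\ref{system}) with $|Z(n_0)|\le\eta_0$ exists for all $n\ge n_0$ in $I$ and satisfies
\begin{equation}
|Z(n)|\le Ce^{-\sigma\tau}|Z(n_0)| .
\label{decay}
\end{equation}
Without dust, put $\hat m=m(n)/m(n_0)$. The propagator of (\ref{linear}) has norm at most $C(1+\tau)\hat m^{-1/2}$ for the potential (\ref{potential}), and at least $\max(\hat m^{-1},\hat m^{-1/2})$ for every potential of Proposition \ref{class}. Hence none of these potentials gives an estimate of the form (\ref{decay}) for all $n_0$ unless (B) holds with some constants.
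\end{theorem}

\begin{proof}
Consider first the linear system without dust. Since $m'/m=3\gamma$, every potential gives $r=r(n_0)/\hat m$. This is the decaying mode of the Hamilton--Jacobi formalism \cite{SB}. The plane $r=0$ is invariant and the system on it has trace $-3\gamma$, so the propagator on this plane has determinant $1/\hat m$. These two facts give the lower bound. For (\ref{potential}) we have
\[
(\hat m^{1/2}y)'=-3r(n_0)\hat m^{-1/2},\qquad
(\hat m^{1/2}z)'=2r(n_0)\hat m^{-1/2}-2k\,\hat m^{1/2}y .
\]
The integral of $\hat m^{-1/2}$ is bounded by (B), and $k$ is bounded by (A). The upper bound follows.

With dust we have $w\le0$ and $\gamma\ge1/2$. The first two equations of (\ref{linear}) give
\[
(2r^2+\Omega y^2)'=-12\gamma r^2+3(w-\gamma)\Omega y^2\le-\tfrac32(2r^2+\Omega y^2).
\]
Thus $|r|\le Ce^{-3\tau/4}|Z(n_0)|$. The equation $y'=-\frac32\gamma y-3r$ then gives $|y|\le C(1+\tau)e^{-3\tau/4}|Z(n_0)|$.

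For the last two equations, set $r=y=0$ at first and let $E=\frac92z^2+\zeta^2+\kappa\omega z\zeta$. Using $\omega'=\frac32w\omega$, we find
\begin{align*}
E'&=-\tfrac{27}2\gamma z^2+3w\zeta^2+\kappa\left[-\Omega\zeta^2+\left(3w-\tfrac32\gamma\right)\omega z\zeta+\tfrac92\Omega z^2\right]\\
&\le-\left(\tfrac{27}4-C\kappa\right)z^2-\left(3|w|+\tfrac12\kappa\Omega\right)\zeta^2 .
\end{align*}
For small $\kappa=\kappa(M)>0$, the function $E$ is comparable to $z^2+\zeta^2$, and $E'\le-z^2-\frac12\kappa\delta\zeta^2\le-cE$. Variation of constants now accounts for the decaying sources $r$ and $y$.

In both cases the propagator between any two moments $n_1\le n_2$ has norm at most $Ce^{-c(n_2-n_1)}$. By (A), the nonlinear remainder in (\ref{system}) is at most $C|Z|^2$ for small $Z$. Therefore
\[
|Z(n)|\le Ce^{-c\tau}|Z(n_0)|+C\int_{n_0}^ne^{-c(n-\tilde n)}|Z(\tilde n)|^2\,d\tilde n .
\]
While $|Z|$ stays below a small constant, Gronwall's inequality gives (\ref{decay}) with $\sigma=c/2$. For small $\eta_0$ this estimate keeps $|Z|$ below that constant.
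\end{proof}

If $\sup I=\infty$, the perturbed scale factor $\tilde a$ obeys $(\ln\tilde a)'=H/P=1+O(e^{-\sigma\tau})$, so $\tilde a/a$ tends to a constant. The perturbed universe thus approaches the prescribed function $h(a)$, up to the normalization of $a$.

\subsection{Perturbations without symmetry}

We now also require the comoving Hubble radius to shrink in the long run:
\begin{itemize}
\item[(C)] $\displaystyle\lambda(n):=\frac{a(n_0)h(n_0)}{a(n)h(n)}\le Me^{-\delta\tau}$ for $n\ge n_0$.
\end{itemize}
Since $\lambda'/\lambda=(1+3w)/2$, this holds with some constants if $w$ is eventually bounded above by a number less than $-1/3$. A finite decelerated stage only affects $M$.

For a general solution of (\ref{Einstein}) and (\ref{matter}) we again use $n=\bar u^{-1}(u)$ as time, and write
\begin{equation}
g=\frac1{h^2}\left[-\frac{dn^2}{P^2}+\Gamma_{ij}\left(\frac{dx^i}\lambda+B^idn\right)\left(\frac{dx^j}\lambda+B^jdn\right)\right].
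\label{metric}
\end{equation}
The coordinates $x^i$ are measured in initial Hubble lengths. We use the frame $e_0=\partial_n$, $e_i=\lambda\partial_i$ and the components $G_{ab}=h^2g(e_a,e_b)$. The lapse is $N=1/(hP)$ and the unit normal to the slices is $\nu=hP(e_0-B^ie_i)$. The second fundamental form and the dust are described by
\[
K^i{}_j=h(H\delta^i_j+\Sigma^i{}_j),\quad \rho=\bar\rho(1+D),\quad \mathcal X=hX^ae_a,\quad W_i=G_{ia}X^a,
\]
where $\Sigma$ is trace-free. The components $X^a$ are smooth functions of $G$ and $W$.

We prescribe data on the slice $u=\bar u(n_0)$, identified with $\mathbb R^3$. This only fixes the slicing, because near the background the level sets of $u$ are spacelike. The deviation of the data from the background is
\begin{equation}
\bigl(\Gamma_{ij}-\delta_{ij},\ H-1,\ \Sigma,\ P-1,\ z,\ \beta\nu(v)/h-k,\ W,\ D\bigr).
\label{data}
\end{equation}
No decay at spatial infinity is required, so tori of all sizes are included. There are many solutions of the constraints. For example, if $H=1$ and $\Sigma=z=W=0$, the momentum constraint holds for arbitrary $\Gamma,P,D$, and the Hamiltonian constraint determines $\nu(v)$.

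\begin{theorem}\label{main}
Assume (A), (B) and (C), and take the potential (\ref{potential}). There are an integer $s$ and constants $\eta_0,\sigma,C>0$, depending only on $M$ and $\delta$, with the following property. Let the data satisfy the constraints, and let (\ref{data}) be smooth, with all derivatives bounded and with $C^{s+2}(\mathbb R^3)$ norm at most $\eta\le\eta_0$.
\begin{itemize}
\item[(i)] The solution of (\ref{Einstein}) and (\ref{matter}) exists in the form (\ref{metric}) for all $n\ge n_0$ in $I$, and at every point
\begin{equation}
|Z|+|\Sigma|+|B|+|W|\le C\eta e^{-\sigma\tau},\qquad |\Gamma_{ij}-\delta_{ij}|+|D|\le C\eta .
\label{result}
\end{equation}
The total energy density and mean pressure measured by $\nu$ are
\begin{equation}
\varepsilon=h^2\left[1+O(\eta e^{-\sigma\tau})\right],\qquad p=h^2\left[w+O(\eta e^{-\sigma\tau})\right].
\label{eos}
\end{equation}
\item[(ii)] Let $\sup I=\infty$. Then $\Gamma$ and $D$ converge uniformly as $n\to\infty$. If $\int^\infty dn/h=\infty$, all timelike geodesics are future complete. If $\int^\infty dn/h<\infty$, all of them end after a finite proper time in a Big Rip, where the spatial scale, the energy density and the curvature diverge.
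\end{itemize}
\end{theorem}

\subsection{Proof of nonlinear stability}

Every spatial derivative in the equations carries the decaying factor $\lambda$. We let high derivatives grow at an exponential rate which does not depend on their order. Interpolation then shows that spatial gradients are a decaying source in (\ref{system}). This way of combining a rough energy estimate with ordinary differential equations comes from work on stable Big Bang formation \cite{RS}.

\paragraph{Step 1. The local solution.}
We use the local existence theorem for the Einstein equations with dust \cite{CB}. Smooth data satisfying the constraints have a geometrically unique smooth development. Its domains of dependence are given by the light cones, and its time of existence is controlled by finitely many derivatives of the data. In harmonic coordinates the equations form a Leray hyperbolic system. The scalars add two wave equations and enter the sources only through their values and first derivatives, so the theorem holds for either sign of their kinetic terms.

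Our data therefore have a development on a slab of uniform thickness, with all derivatives bounded. On it we define $x^i$ by $\Box x^i=0$, with the given initial values and with $\nu(x^i)=0$ initially. On a thinner slab $(n,x^i)$ are coordinates, and $B(n_0)=0$. In the same way, the solution and these coordinates extend past any $n_1\in I$ if all derivatives stay bounded and the variables stay close to the background for $n<n_1$.

\paragraph{Step 2. A symmetric hyperbolic system.}
Let $\Psi=(G_{ab}-\bar G_{ab},z)$, where $\bar G={\rm diag}(-1,1,1,1)$. The equation $\Box u=V_v$ and the choice of $x^i$ give
\[
\Box n=h^2(f_z-bG^{00}),\qquad \Box x^i=0 .
\]
In any coordinates, $R_{ab}$ equals $-\frac12g^{cd}\partial_c\partial_dg_{ab}-g_{c(a}\partial_{b)}\Box x^c$ plus terms quadratic in $\partial g$. Hence (\ref{Einstein}) becomes a wave equation for $G$. Likewise $\Box v=V_u$ becomes a wave equation for $z$. The identities
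\begin{gather*}
du=\beta\,dn,\qquad \beta\,dv=dz+(k-bz)\,dn,\\
\beta V_u=h^2\left[6(\gamma-1)f+f_n+(bz-k)f_z\right]
\end{gather*}
show that $\beta$ enters only through $b$ and $b'$. By covariance under constant rescalings of $g$ and $x^i$, the functions $h$ and $\lambda$ enter only through $h'/h=3\gamma-3$, $\lambda'/\lambda=2-3\gamma$ and the first derivatives of these ratios. Thus
\begin{equation}
G^{ab}e_ae_b\Psi=F(\Psi,e_a\Psi,W)+T(\Psi,W)\,D .
\label{wave}
\end{equation}
Here $F$ is smooth and depends polynomially on the parameters $\gamma,\gamma',\Omega$, while $T$ is $\Omega$ times a fixed smooth function. The geodesic and continuity equations of the dust read
\begin{equation}
X^ae_aW_i+X^0W_i=\tfrac12(e_iG_{ab})X^aX^b,\qquad
e_a\left[(1+D)\frac{\sqrt{\det\Gamma}}{P}X^a\right]=0 .
\label{dust}
\end{equation}

Dust is known to cause a loss of one derivative in direct energy estimates. In \cite{HS} this is overcome by commuting with $\mathcal X$ and using elliptic estimates. We use the same fact, that the derivative of $D$ along the flow is of lower order, but in a change of unknowns. Put $\Pi_{cj}=G_{cj}+X_cX_j$ and
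\begin{equation}
\Phi_{cj}=e_ce_j\Psi-TD\,\Pi_{cj},\qquad
U=(\Psi,\ e_a\Psi,\ W,\ e_jW,\ D,\ \Phi_{cj}).
\end{equation}
Without dust we simply take $U=(\Psi,e_a\Psi)$ and $X^ae_a=\nu/h$.

Write $\simeq$ for equality up to a function of $(n,U)$ which vanishes at $U=0$ and whose $U$-derivatives of every order are bounded in terms of $M$ for small $U$. The only nonzero frame commutator is $[e_0,e_j]=(2-3\gamma)e_j$. The definition of $\Phi$ gives $e_ce_j\Psi\simeq0$, and (\ref{wave}) then gives $e_0e_0\Psi\simeq0$. From (\ref{dust}) and the spatial derivative of its first equation we obtain
\begin{equation}
e_0W\simeq0,\qquad X^ae_aW\simeq0,\qquad X^ae_a(e_jW)\simeq0,\qquad X^ae_aD\simeq0 .
\label{transport}
\end{equation}
Applying $e_j$ to (\ref{wave}) gives $G^{dc}e_de_ce_j\Psi\simeq Te_jD$. Using (\ref{transport}) and $X^d\Pi_{dj}=0$, we find
\begin{align*}
G^{dc}e_d\Phi_{cj}&\simeq Te_jD-T\left(e_jD+X_jX^de_dD\right)\simeq0,\\
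X^d(e_d\Phi_{cj}-e_c\Phi_{dj})&\simeq-T\left(\Pi_{cj}X^de_dD-X^d\Pi_{dj}\,e_cD\right)\simeq0 .
\end{align*}
The same two expressions are $\simeq0$ with $e_c\Psi$ in place of $\Phi_{cj}$. For $\psi_c=e_c\Psi$ or $\psi_c=\Phi_{cj}$ they combine into
\begin{multline*}
\left(X^dG^{bc}-X^cG^{db}-X^bG^{dc}\right)e_d\psi_c\\
=G^{bc}X^d(e_d\psi_c-e_c\psi_d)-X^bG^{dc}e_d\psi_c\simeq0 .
\end{multline*}
The matrix on the left is symmetric in $b,c$. For $d=0$ it is the identity on the background. Adding $e_0\Psi\simeq0$ and the last three equations of (\ref{transport}), we obtain
\begin{equation}
\mathcal A^0\partial_nU+\lambda\mathcal A^i\partial_iU\simeq0 .
\label{SH}
\end{equation}
The matrices $\mathcal A^a(\Psi,W)$ are symmetric, $\mathcal A^0(0)$ is the identity, and $\partial_n\mathcal A^0\simeq0$.

\paragraph{Step 3. The equations at a fixed spatial point.}
Let $\partial$ be the gradient in $x$, and put
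\[
\mathcal E=\lambda|\partial U|,\qquad Y=(Z,\Sigma,PB,W).
\]
For small $U$ we have $|Y|\le C|U|$. The derivative $e_i$ of any of our variables is $O(\mathcal E)$, and so is $e_ie_j\Psi$. We use the standard $3+1$ identities, with hats referring to the geometry of the slices:
\begin{gather*}
\mathcal L_\nu K^i{}_j+({\rm tr}K)K^i{}_j=R^i{}_j-\hat R^i{}_j+N^{-1}\hat\nabla^i\hat\nabla_jN,\\
\hat R+({\rm tr}K)^2-|K|^2=6\varepsilon,\\
\Box\chi=-\nu(\nu\chi)-({\rm tr}K)\,\nu\chi+N^{-1}\hat\nabla_j(N\hat\nabla^j\chi).
\end{gather*}
In the first two, the spatial curvature, the derivatives of the lapse and the shift terms are $O(h^2\mathcal E)$. Since $u$ is constant on the slices,
\begin{gather*}
R^i{}_j=3\left(V+\tfrac12\rho\right)\delta^i_j+O(h^2|W|^2),\qquad
\varepsilon=\nu(u)\nu(v)+V+\rho+O(h^2|W|^2),\\
\nu(u)\nu(v)=h^2P^2\left(k+z'-bz-B^ie_iz\right).
\end{gather*}
The trace of the first identity, the second identity, and the third with $\chi=u$ now give the first three equations of (\ref{system}), up to errors $O(|Y|^2+\mathcal E)$. With errors of the same size we also have
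\begin{equation}
\begin{gathered}
\Sigma'=3\left(1-\gamma-\frac HP\right)\Sigma,\qquad (PB)'=\left(1-\frac{3H}P\right)PB,\qquad W'=-W,\\
\Gamma'=2\Gamma\left(\frac HP-1+\frac\Sigma P\right),\qquad D'=3(1+D)\left(1-\frac HP\right).
\end{gathered}
\label{rest}
\end{equation}
The equation for $\Sigma$ is the trace-free part of the first identity. That for $PB$ is the third identity with $\chi=x^i$, where $\nu(x^i)=-h\lambda PB^i$ and $(h\lambda)'=-h\lambda$. That for $\Gamma$ is the definition of $K$. Those for $W$ and $D$ follow from (\ref{dust}) and $X^0=P(1+\Gamma^{ij}W_iW_j)^{1/2}$. The equation for $D$ gives the last equation of (\ref{system}).

The linearized rates of $\Sigma$, $PB$ and $W$ are $-3\gamma$, $-2$ and $-1$. Consequently
\begin{equation}
Y'=\mathcal M(n)Y+O(|Y|^2+\mathcal E),
\label{ODE}
\end{equation}
where, by (B) and the proof of Theorem \ref{hom}, the propagator of $\mathcal M$ has norm at most $Ce^{-c(n_2-n_1)}$.

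These equations also bound $e_0\Psi$ by $C(|Y|+\mathcal E)$. The quantities $e_j\Psi$, $e_ce_j\Psi$ and $e_jW$ are $O(\mathcal E)$. Hence
\begin{equation}
\begin{gathered}
|\Gamma'|+|D'|\le C(|Y|+\mathcal E),\\
|U|\le C\left(|Y|+|\Gamma_{ij}-\delta_{ij}|+|D|+\mathcal E\right).
\end{gathered}
\label{recover}
\end{equation}
At $n_0$, the exact equations for $P$, $PB$ and $\Gamma$ and the given value of $\nu(v)$ express $e_0\Psi$ through the data and their first derivatives. It follows that $\|U(n_0)\|_{C^s}\le C_s\eta$, where $C_s$ may also depend on $s$.

\paragraph{Step 4. Growth of high derivatives.}
Suppose that on $[n_0,n_1]\times\mathbb R^3$
\begin{equation}
|U|+\mathcal E\le\eta_1,
\label{boot}
\end{equation}
with a small $\eta_1$ to be chosen. Write (\ref{SH}) as
\[
\partial_nU+\lambda\tilde{\mathcal A}^i\partial_iU=\mathcal B(n)U+\mathcal Q(n,U),
\]
where $\tilde{\mathcal A}^i=(\mathcal A^0)^{-1}\mathcal A^i$ and $\mathcal Q=O(|U|^2)$. The bounded matrix $\mathcal B$ does not depend on $x$. So for $|\alpha|\le s$ the derivative $U_\alpha=\partial^\alpha U$ satisfies
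\[
\partial_nU_\alpha+\lambda\tilde{\mathcal A}^i\partial_iU_\alpha=\mathcal BU_\alpha+\mathcal R_\alpha,\qquad
\mathcal R_\alpha=\partial^\alpha\mathcal Q-\lambda[\partial^\alpha,\tilde{\mathcal A}^i]\partial_iU .
\]
On each unit cube the Moser composition and commutator inequalities \cite{Taylor} give
\[
\|\mathcal R_\alpha\|_{L^2}\le C_s\left(\|U\|_\infty+\lambda\|\partial U\|_\infty\right)\|U\|_{H^s}\le 2C_s\eta_1\|U\|_{H^s}.
\]

For $x_0\in\mathbb R^3$ take the weight $\chi=\exp(-\sqrt{1+|x-x_0|^2})$. It satisfies $|\partial\chi|\le\chi$ and varies by a bounded factor on each unit cube. Let
\[
E_s=\sum_{|\alpha|\le s}\int\chi\,U_\alpha^T\mathcal A^0U_\alpha\,d^3x .
\]
Integration by parts gives
\[
E_s'=\sum_{|\alpha|\le s}\int\Bigl\{U_\alpha^T\left[\chi\,\partial_n\mathcal A^0+\lambda\,\partial_i(\chi\mathcal A^i)\right]U_\alpha
+2\chi\,U_\alpha^T\mathcal A^0(\mathcal BU_\alpha+\mathcal R_\alpha)\Bigr\}d^3x .
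\]
Summing over unit cubes and using $\lambda\le M$, we obtain
\begin{equation}
E_s'\le(C_0+C_s\eta_1)E_s .
\label{energy}
\end{equation}
The constant $C_0$ comes only from $\mathcal B$ and $\lambda\mathcal A^i\partial_i\chi$, and is independent of $s$.

Now fix $s\ge4$ so large that $\theta=1/(s-2)$ satisfies $(C_0+1)\theta\le\delta$, and require $C_s\eta_1\le1$. As $x_0$ is arbitrary, (\ref{energy}) and the Sobolev inequality yield
\begin{equation}
\|U(n)\|_{C^{s-2}(\mathbb R^3)}\le C\eta\,e^{(C_0+1)\tau/2}.
\label{high}
\end{equation}

\paragraph{Step 5. Closing the estimates.}
Let $S$ be the supremum of $|U|$ on $[n_0,n_1]\times\mathbb R^3$, and put $Q=\eta+S^{1-\theta}\eta^\theta$. The interpolation inequality $\|\partial U\|_\infty\le C\|U\|_\infty^{1-\theta}\|U\|_{C^{s-2}}^\theta$, together with (\ref{high}) and (C), gives
\begin{equation}
\mathcal E\le CQe^{-\delta\tau/2}.
\label{grad}
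\end{equation}
Apply variation of constants to (\ref{ODE}) with $\sigma=\frac12\min(c,\delta)$. Using (\ref{boot}) and (\ref{grad}), we get
\[
\sup e^{\sigma\tau}|Y|\le CQ+C\eta_1\sup e^{\sigma\tau}|Y| .
\]
We fix $\eta_1$ small enough to absorb the last term. Then $|Y|\le CQe^{-\sigma\tau}$. Integrating the first inequality of (\ref{recover}) gives $|\Gamma_{ij}-\delta_{ij}|+|D|\le CQ$. The second one and Young's inequality now give
\[
S\le C\left(\eta+S^{1-\theta}\eta^\theta\right)\le\tfrac12S+C\eta .
\]
Hence $S$ and $Q$ are at most $C\eta$.

For small $\eta_0$ this improves (\ref{boot}) to $|U|+\mathcal E\le\eta_1/2$. By continuity, (\ref{boot}) holds as long as the solution exists. Inequality (\ref{energy}) at higher orders then bounds all spatial derivatives on finite intervals, and the equations bound the time derivatives. By Step 1 the solution exists for all $n\ge n_0$ in $I$. This proves (\ref{result}). Formulas (\ref{eos}) follow from the expressions in Step 3 and from $p=\nu(u)\nu(v)-V+O(h^2|W|^2)$.

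\paragraph{Step 6. The future.}
Let $\sup I=\infty$. By (\ref{recover}), $\Gamma'$ and $D'$ decay exponentially, so $\Gamma$ and $D$ converge. The coordinate speed of light is bounded, so every future inextendible causal curve reaches all later slices.

Consider a timelike geodesic with proper time $\ell$. Write its tangent as $L\nu+\varpi$, with $\varpi$ tangent to the slices. Then
\[
\frac{dL}{d\ell}=-K(\varpi,\varpi)-L\,\varpi(\ln N),\qquad d\ell=\frac{dn}{hPL}.
\]
Since $K$ is positive definite and $|\varpi|\le L$, we have $d\ln L/dn\le N|\hat\nabla\ln N|\le C\mathcal E$. By (\ref{grad}), $L$ is bounded. The future length of the geodesic is therefore finite exactly when $\int^\infty dn/h$ is finite.

In the finite case $h\to\infty$, because $(\ln h)'$ is bounded. The spatial metric grows as $a^2$, and $\varepsilon$ diverges by (\ref{eos}). The energy flux and the anisotropic stress are $O(h^2(|W|+\mathcal E))$, so the square of the Einstein tensor is $9h^4(1+3w^2+o(1))$ and diverges too. This completes the proof of Theorem \ref{main}. \qed

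\subsection{Two models}

For the evolution (\ref{bang}) we have $w=1-4u^2$ and $w'=-12u^2(1-u^2)$, and $w\to-3$ at the end. Assumptions (A)--(C) hold on every interval $t_0<t<t_R$ with $t_0>0$. With the potential (\ref{example}), all data close enough to the background at a moment before $t_R/2$ therefore cross the phantom divide at every spatial point and end in a Big Rip. Here $m\propto(t_R-t)^{-2}$, so linear Friedmann perturbations decay as $t_R-t$, up to a logarithm. Since Proposition \ref{class} is complete for this evolution, no two-field potential gives a higher power.

The first model of \cite{SN} contains dust and a dark energy density proportional to $\cosh[q(n-n_c)]$, so that
\[
w_{\rm DE}=-1-\frac q3\tanh[q(n-n_c)] .
\]
The realizations given there become unstable some time after the crossing. For $|q|<3$, assumptions (A) and (B) hold on the whole real line, and (C) holds for each $n_0$ with a suitable $M$. The potential (\ref{potential}) thus realizes the same evolution with quadratic kinetic terms and makes it stable for all later times, starting from any moment of the matter era.

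\section{Conclusion}

The non-uniqueness found in \cite{ACKR} allows one to prescribe both a cosmological evolution and its stability. Under assumptions (A) and (B), the potential (\ref{potential}) attracts nearby Friedmann universes at a rate which is uniform through the matter era and through all crossings of the phantom divide. If the comoving Hubble radius shrinks as in (C), it also attracts inhomogeneous and anisotropic universes in the full nonlinear theory. These retain only a small frozen distortion of the spatial metric and of the dust density.

The results concern small perturbations and evolution toward the future. They do not determine the whole basin of attraction or the past of the perturbed solutions. In Theorem \ref{main} the admissible size of the data depends, through $M$, on the length of the decelerated stage, as one expects from structure formation. The analysis is classical and does not address the quantum instability of the phantom field.

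\end{document}
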